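# A short proof of the Dedieu–Sernesi theorem on equigeneric families of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dedieu and Sernesi gave conditions under which the general curve of given class and geometric genus on a rational, K3, Enriques or abelian surface is immersed or nodal. We prove all parts of their theorem by one short argument. A non-nodal singularity that persists in a family gives a linear relation among at most three points of the normalization, all lying over one point of the surface. Using this last fact, we obtain their result for K3 surfaces without the theory of equisingular deformations.

## 1. Introduction

Let $X$ be a smooth complex projective surface with canonical class $K$, and let $\xi\in \mathrm{NS}(X)$. Let $V^\xi_g$ be the locally closed subset of the Hilbert scheme, with its reduced structure, that parametrizes integral curves of class $\xi$ and geometric genus $g$. For such a curve $C$, we write $f\colon D\to X$ for its normalization and put
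$$M=\omega_D\otimes f^*\omega_X^{-1}.$$
The curve $C$ is *immersed* if $df$ vanishes nowhere. It is *nodal* if its singularities, if any, are ordinary double points. As in [DS], *non-trigonal* means carrying no $g^1_3$, with or without base points.

**Theorem** ([DS, Theorem B]). *Let $V$ be an irreducible component of $V^\xi_g$, and let $C$ be a general member of $V$.*

1. *If $X=\mathbf P^2$, then $C$ is nodal.*
2. *If $X$ is a Hirzebruch surface, then $C$ is nodal.*
3. *Let $X$ be a del Pezzo surface of degree $d$, and let $\xi=-nK$. Then $C$ is nodal if $dn\ge4$, and $C$ is immersed unless $d=n=1$ and $g=0$.*
4. *Let $X$ be a K3 surface.*
   - *(a) If $g>0$, then $C$ is immersed. If moreover $D$ is non-trigonal, then $C$ is nodal.*
   - *(b) Suppose that $\operatorname{Pic}X=\mathbf ZL$, with $L$ ample and $L^2=2p-2$. If $\xi=L$ and $g>p/2$, then $C$ is nodal.*
5. *Let $X$ be an Enriques surface and $g\ge3$. If some member of $V$ has non-hyperelliptic normalization, then $C$ is immersed. If some member has normalization of Clifford index at least $5$, then $C$ is nodal.*
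6. *Let $X$ be an abelian surface and $g>2$. Then $C$ is immersed. If moreover $D$ is non-trigonal, then $C$ is nodal.*

Part (4) is stated in [DS] for very general K3 surfaces, which have Picard rank one. In (5), both conclusions concern the general member, as they do in the proof in [DS].

### Previous proofs

Part (1) is due to Arbarello–Cornalba [AC] and Zariski [Z]. Parts (2) and (3) are due to Harris [H]; see also [HM, KS]. The proof of the whole theorem in [DS] uses two separate methods.

* Everything except (4b) comes from the deformation theory of maps. This involves comparing the scheme of morphisms with $V_g^\xi$ through Teissier's simultaneous resolution, and analysing the torsion of the normal sheaf. For K3 and abelian surfaces it also uses non-algebraic deformations of $X$.
* Part (4b), the main new result of [DS], is described there as beyond the reach of that method. Its proof uses Wahl's equisingular ideal, Zariski's comparison of that ideal with the adjoint ideal, Hartshorne's generalized divisors, and theorems on the Clifford index of smooth and singular curves on K3 surfaces.

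Two later papers treat the primitive class on a general K3 surface. Knutsen, Lelli-Chiesa and Mongardi [KLM] prove nodality for $g\ge5$, by combining (4a) with bend-and-break and results on rational curves in hyperkähler manifolds. Chen [C2] proves it for every $g$, using a degeneration and his theorem [C1] that the rational curves are nodal. These results cover more genera than (4b) but require much more machinery. We neither use nor reprove them.

### What is new

The contribution is a simpler proof, in which the second method is not needed at all.

The nodality criterion of [DS] asks that $M$ separate *any* three points of $D$. This can fail in case (4b), for example when $(p,g)=(7,4)$. Lemma 1 needs only points that lie over a single point of $X$. On a K3 surface, its failure produces a rational function with simple poles over that one point. Adjoining this function to $f_*\mathcal O_D$ raises the Euler characteristic by just one, however many poles it has. Riemann–Roch for a rank two bundle then gives exactly $2g\le p$ (Lemma 2).

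The first method also becomes shorter. One identity handles cusps, tangencies and triple points together, with no scheme of morphisms or obstruction theory. One parameter count (Lemma 3) serves all the surfaces, so $X$ is never deformed.

The underlying techniques are classical. Lemma 1 refines the first-order argument of [AC, HM]. Lemma 2 uses Lazarsfeld's bundle [L], which was applied to singular curves in [G, FKP]. Lemma 3 is a standard fact [DH], used for rational surfaces in [KS]. We prove all three lemmas from textbook results.

## 2. Singularities that persist

**Lemma 1.** *Suppose that $\dim V\ge h^0(M)$ for general $C\in V$, and that the general member of $V$ is not nodal. Then for general $C$ there are $k\le3$ distinct points $q_1,\dots,q_k\in D$, all with the same image in $X$, such that $A=q_1+\dots+q_k$ satisfies*
$$h^0(D,f^*K+A)>h^0(D,f^*K).\tag{$*$}$$
*If the general member is not immersed, one can take $k=1$.*

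*Proof.* Let $\pi\colon\mathcal D\to V$ be the normalization of the universal curve, and let $\Phi\colon\mathcal D\to X$ be the natural map. By generic smoothness, we may shrink $V$ so that $V$ and $\pi$ are smooth. The fibres $D_t$ are then the normalizations of the curves $C_t$.

Fix a general $t$, and write $C=C_t$ and $D=D_t$. For $v\in T_tV$, define a section $\sigma_v$ of $M=\mathcal Hom(T_D,f^*\Lambda^2T_X)$ by
$$\sigma_v(w)=d\Phi(\tilde v)\wedge df(w)\qquad(w\in T_qD),$$
where $\tilde v\in T_q\mathcal D$ is any lift of $v$. Two lifts differ by an element of $T_qD$, so the choice does not matter.

The linear map $v\mapsto\sigma_v$ is injective. Indeed, let $F(t,x)$ be a local equation of the universal curve. Differentiating $F(\pi,\Phi)=0$ gives
$$\partial_vF+d_xF\bigl(d\Phi(\tilde v)\bigr)=0.$$
If $\sigma_v=0$, then $d\Phi(\tilde v)$ is tangent to $C$ at each smooth point, so $\partial_vF|_C=0$. But $\partial_vF|_C$ represents $v$ in the tangent space $H^0(\mathcal O_C(C))$ of the Hilbert scheme, so $v=0$. Since $\dim V\ge h^0(M)$, it follows that *every section of $M$ is of the form $\sigma_v$.*

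Let $Y_k$ be the set of $k$-tuples of distinct points $q_i$ of one fibre of $\pi$ such that the $q_i$ have a common image $s\in X$, and
$$\sum_i df(w_i)=0\ \text{ in }T_sX$$
for some vectors $w_i$ tangent to the fibre at $q_i$, not all zero. This is a locally closed subset of the $k$-th fibre power of $\mathcal D$ over $V$. A curve is immersed exactly when no point of $Y_1$ lies over it. It is nodal exactly when no point of $Y_1$, $Y_2$ or $Y_3$ lies over it.

So some $Y_k$ with $k\le3$ dominates $V$, and $Y_1$ does so if the general member is not immersed. By generic smoothness, $Y_k\to V$ has a holomorphic section $(q_1,\dots,q_k)$ near the general point $t$. The maps $\Phi\circ q_i$ all equal one map $s$ to $X$. Taking $\tilde v=dq_i(v)$ at the $i$-th point, we obtain for every $v$
$$\sum_i\sigma_v(w_i)=ds(v)\wedge\sum_i df(w_i)=0 .$$
This is a nontrivial linear relation among the values at $q_1,\dots,q_k$ of all sections of $M$. Hence $H^0(M)\to H^0(M|_A)$ is not surjective, that is, $h^1(M(-A))>h^1(M)$. By Serre duality this is $(*)$. ∎

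## 3. K3 surfaces of Picard rank one

**Lemma 2.** *Let $X$ be a K3 surface with $\operatorname{Pic}X=\mathbf ZL$ and $L^2=2p-2$. Let $C\in|L|$ be any integral curve, of geometric genus $g$. Suppose that $D$ carries a nonconstant rational function $\varphi$ whose poles are simple and all lie over one point $s\in C$. Then $2g\le p$.*

*Proof.* Consider the following sheaves of rational functions on $C$:
$$G=\mathcal O_C+\mathcal O_C\,\varphi\ \subset\ G'=f_*\mathcal O_D+\mathcal O_C\,\varphi .$$
The quotient $G'/f_*\mathcal O_D$ is generated by $\varphi$ and killed by the maximal ideal of $s$, so it has length at most one. Since $G'/G$ has finite length,
$$\chi(G)\le\chi(G')\le2-g.$$
Define $E$ by the exact sequence
$$0\to E\to\mathcal O_X^{\oplus2}\xrightarrow{(1,\varphi)}G\to0 .$$
The sheaf $G$ has depth one at every point of $C$, so $E$ is locally free of rank two, with $c_1(E)=-L$. Since $\varphi$ is nonconstant, $H^0(E)=0$. Riemann–Roch gives $4-\chi(G)=\chi(E)=4+(p-1)-c_2(E)$, so
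$$c_2(E)\le p+1-g .$$

Every rank one subsheaf of $E$ has first Chern class $nL$ with $n\le-1$, because its double dual $\mathcal O_X(nL)$ embeds in $E$ and $H^0(E)=0$.

It follows that every endomorphism of $E$ is scalar. Otherwise, subtract an eigenvalue at one point. The result is a nonzero endomorphism whose determinant, being constant, is zero. Its kernel and image are rank one subsheaves of $E$ whose first Chern classes add up to $-L$, which is impossible.

By Serre duality, $h^2(\mathcal End\,E)=h^0(\mathcal End\,E)=1$. Riemann–Roch now gives
$$2\ \ge\ \chi(\mathcal End\,E)=8+L^2-4c_2(E)\ \ge\ 2+4g-2p.\qquad∎$$

## 4. The dimension of $V$

**Lemma 3.** *Let $C$ be an integral curve of geometric genus $g$ on a smooth projective surface, and put $\delta=p_a(C)-g$. The integral curves of geometric genus $g$ in $|C|$ form a set of dimension at least $\dim|C|-\delta$ at $C$.*

This follows from the classical local fact that the $\delta$-constant stratum of a plane curve singularity has codimension $\delta$ ([DH]; see [KS, §3]). A direct proof is given in the appendix.

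**Corollary 4.** *For general $C\in V$, we have $\dim V\ge h^0(M)$ in each of these cases: $X$ is rational and $K\cdot C<0$; $X$ is a K3 surface; $X$ is abelian and $g\ge2$; $X$ is an Enriques surface.*

*Proof.* A general $C\in V$ lies on no other component, so it suffices to bound the dimension of $V^\xi_g$ at $C$. In every case $h^2(\mathcal O_X(C))=h^0(K-C)=0$. By Riemann–Roch and Lemma 3, the curves of genus $g$ in $|C|$ form a set whose dimension at $C$ is at least
$$N=\chi(\mathcal O_X)+g-2-K\cdot C .$$

*Rational surfaces.* Here $N=g-1-K\cdot C=h^0(M)$, since $\deg M>2g-2$.

*K3 surfaces.* Here $N=g=h^0(M)$.

*Abelian surfaces.* Here $N=g-2$. Since $C^2\ge2g-2>0$, the curve $C$ is ample, so only finitely many translations preserve $\mathcal O_X(C)$. Translating the family therefore adds two dimensions, which gives $g=h^0(M)$.

*Enriques surfaces.* If $f^*K$ is nontrivial, then $N=g-1=h^0(M)$. If it is trivial, then $h^0(M)=g$ and $f$ lifts to the K3 cover (compare [CDGK]). The image $\Gamma$ of the lift maps birationally onto $C$. By the K3 case, $\Gamma$ moves in a family of genus $g$ curves of dimension at least $g$. The push-forward morphism $|\Gamma|\to|C|$ has finite fibres. Curves near $\Gamma$ have integral push-forward, so they map birationally onto their images. Hence $\dim V\ge g$. ∎

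## 5. Proof of the Theorem

Suppose that the general member $C$ is not nodal, since otherwise there is nothing to prove. In each case below, Corollary 4 and Lemma 1 give a divisor $A$ of degree $k\le3$ satisfying $(*)$, with $k=1$ if $C$ is not immersed.

**Parts (1)–(3).** Let $X$ be rational with $K\cdot C<0$. By $(*)$, the divisor $f^*K+A$ has nonnegative degree, so $-K\cdot C\le k$. Thus $-K\cdot C\le3$, and $-K\cdot C=1$ if $C$ is not immersed.

On $\mathbf P^2$, a singular integral curve has $-K\cdot C\ge9$. This proves (1).

On the Hirzebruch surface $\mathbf F_e$ we have $-K=2\Sigma+(e+2)F$, where $F$ is a fibre and $\Sigma$ is a section with $\Sigma^2=-e\le 0$. A singular integral curve is neither a fibre nor a section. So $C\cdot\Sigma\ge0$ and $C\cdot F\ge2$, which gives $-K\cdot C\ge4$. This proves (2).

In (3) we have $-K\cdot C=dn$, so $dn\le3$. If $C$ is not immersed, then $d=n=1$. In that case $p_a(C)=1$, and the singular curve $C$ has $g=0$.

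**Parts (4) and (6).** Here $K=0$, so $(*)$ gives a nonconstant function $\varphi\in H^0(\mathcal O_D(A))$. Its degree is at most $k$. Hence $D$ carries a $g^1_3$, and $k=1$ would force $g=0$. This proves (4a) and (6).

The poles of $\varphi$ are simple and lie over one point of $X$. In the setting of (4b), Lemma 2 therefore gives $g\le p/2$, a contradiction.

**Part (5).** Whether or not $f^*K$ is trivial, $(*)$ gives an effective divisor $A'\ne A$ with $A'\sim A+f^*K$. Since $2K\sim0$, we get $2A'\sim2A$. So the normalization of the general member of $V$ carries a $g^1_{2k}$.

The same then holds for every member $C_0$ of $V$. To see this, take a smooth connected curve $T\to V$ whose image contains $C_0$ and a general member, and normalize the total space of the family over $T$. The result is a normal, hence Cohen–Macaulay, surface that is flat over $T$. Its fibres are generically reduced, hence reduced, and they map finitely and birationally onto the curves of the family. They all have arithmetic genus $g$, as the general fibre does, so they are the normalizations. In a smooth family of curves, carrying a $g^1_{2k}$ is a closed condition.

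Thus every member of $V$ has normalization of gonality at most $6$, and hence of Clifford index at most $4$. If $C$ is not immersed, then $k=1$ and all these normalizations are hyperelliptic. This proves (5). ∎

## Appendix. A direct proof of Lemma 3

Let $B$ be a small ball in $|C|$ centred at $C=C_0$. All its members $C_b$ are integral. We deform the Puiseux parametrizations of the singularities of $C$ and count equations.

**Set-up.** Fix a singular point $s$ of $C$, with $\delta$-invariant $\delta_s$. In suitable local coordinates $(x,y)$, Weierstrass preparation gives an equation $F_b(x,y)$ of $C_b$ that is monic of degree $m$ in $y$ and holomorphic in $(b,x)$. The $r$ branches of $C$ at $s$ have parametrizations $x=z^{m_i}$, $y=y_i(z)$, with $\sum m_i=m$.

Fix a small $\varepsilon>0$. Let $R$ be the Banach algebra of functions continuous on $|x|\le\varepsilon$ and holomorphic inside. We identify monic polynomials of degree $m$ over $R$ with $R^m$.

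Let $a\in\mathbf C^{m-r}$ list the free coefficients of $r$ polynomials
$$P_i(z)=z^{m_i}+(\text{terms of degree}\le m_i-2).$$
The $R$-algebra $S_a=\prod_iR[z]/(P_i(z)-x)$ is free, with the basis $1,z,\dots,z^{m_i-1}$ in the $i$-th factor. So we identify it with $R^m$ too. Its elements are functions on the smooth curve $D_a=\coprod_i\{|P_i(z)|<\varepsilon\}$, which covers the $x$-disc with $m$ sheets.

For $u\in S_a$, let $Q(a,u)\in R^m$ be the characteristic polynomial of multiplication by $u$, and let $\Delta(a,u)=\det(1,u,\dots,u^{m-1})\in R$. Both are polynomial in $x$, $a$ and the coordinates of $u$.

If $\Delta(a,u)\neq0$, then $u$ separates the points of a general fibre, so $(x,u)$ maps $D_a$ onto the curve $Q(a,u)=0$ as its normalization. The order of $\Delta$ at a point of the disc is the colength of $\mathcal O[u]$ in $x_*\mathcal O_{D_a}$ there. So the number of zeros of $\Delta$ is the total $\delta$-invariant of this curve.

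For $a=0$ and $u_0=(y_1,\dots,y_r)$, we have $Q=F_0$ and $\Delta=x^{\delta_s}\cdot\text{unit}$. By Rouché's theorem, *the curve $Q(a,u)=0$ has total $\delta$-invariant $\delta_s$ for all $(a,u)$ near $(0,u_0)$.*

**Counting equations.** Let $J$ be the Jacobian matrix of $u\mapsto Q(0,u)$ at $u_0$, an $m\times m$ matrix over $R$. For fixed $x\ne0$, this map is the composite of two maps:

* the linear map $\Theta$ that evaluates $u$ at the $m$ points over $x$;
* the map that sends $m$ numbers to the monic polynomial with those roots.

Up to sign, the Jacobian determinant of the second map is the Vandermonde determinant of the values of $u_0$, which equals $\det\Theta\cdot\Delta(0,u_0)$. Also, $(\det\Theta)^2=\prod_i\operatorname{disc}(z^{m_i}-x)$ is a nonzero constant times $x^{m-r}$. Hence
$$\det J=\pm(\det\Theta)^2\,\Delta(0,u_0)=x^{\ell}\cdot\text{unit},\qquad \ell=\delta_s+m-r.$$

So $J$ is injective on $R^m$. Its image contains $x^\ell R^m$, and is therefore closed. By elementary divisors over $\mathbf C[[x]]$, the image has codimension $\ell$. Let $\Pi$ be a continuous projection onto it.

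By the implicit function theorem in Banach spaces, the equation $\Pi\bigl(Q(a,u)-F_b\bigr)=0$ has a holomorphic solution $u=u(a,b)$ with $u(0,0)=u_0$. The condition $Q(a,u(a,b))=F_b$ then consists of $\ell$ scalar holomorphic equations in $(a,b)$.

**Conclusion.** Each singular point $s$ contributes $m-r$ variables and $\delta_s+m-r$ equations. Together they define an analytic germ $W$ over $B$ with $\dim W\ge\dim B-\delta$. The corresponding curves $C_b$ are smooth outside the chosen neighbourhoods and have total $\delta$-invariant $\delta$ inside them. So they have genus $g$.

It remains to check that the fibre of $W\to B$ over $b=0$ is a single point. Suppose that $Q(a,u)=F_0$ with $a$ small. Since $F_0$ has $m$ distinct roots for $0<|x|<\varepsilon$, no $P_i$ has a critical value other than $0$. If $P_i$ has $n$ distinct roots, these account for only $m_i-n$ of the $m_i-1$ roots of $P_i'$, so $n=1$. As $P_i$ has no term of degree $m_i-1$, it equals $z^{m_i}$. Thus $a=0$. ∎
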